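\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Quantum ergodicity without a girth condition]{Quantum ergodicity on regular graphs without a girth condition: the sharp sixth moment}
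\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantum ergodicity theorem for regular graphs whose hypotheses involve only the eigenvalues, with constants independent of the degree. To each graph we attach a length $R$, which equals $2\log_q(n+1)$ for a non-bipartite $(q+1)$-regular Ramanujan graph on $n$ vertices and is always at least a constant times the girth. On expanders the quantum variance is $O(1/R)$, and the sixth moment of the diagonal matrix elements is at most $R^{-3+o(1)}$. Quantum ergodicity therefore holds in every spectral window that contains $nR^{-3+\epsilon}$ eigenvalues. We show that the exponent $3$ is optimal in every degree.
\end{abstract}

\maketitle

\section{Introduction and main results}

The eigenfunctions of a large, well connected graph are expected to spread over all its vertices. For deterministic regular graphs with few short cycles, Brooks and Lindenstrauss \cite{BL} showed that no eigenfunction concentrates on a very small set. Anantharaman and Le Masson \cite{ALM} then proved an analogue of the Shnirelman theorem: on expanders with few short cycles, most eigenfunctions equidistribute.

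Let $G$ be a connected $(q+1)$-regular graph on $n$ vertices, $q\geq2$. Multiple edges and loops are allowed, a loop counting twice. Let $A$ be its adjacency matrix, $\lambda_1=q+1,\lambda_2,\dots,\lambda_n$ the eigenvalues, and $(\psi_j)$ any orthonormal eigenbasis. The spectral gap is
\[\beta=1-\max_{j\geq2}|\lambda_j|/(q+1).\]
An \emph{observable} is a complex function $a$ on the vertices with $\sum_xa(x)=0$ and $\sup_x|a(x)|\leq1$. We study the moments
\[\cV_p(a)=\frac1n\sum_{j=1}^n|\la\psi_j,a\psi_j\ra|^p .\]
Two conditions on a sequence $(G_n)$ are used in \cite{ALM}.

\medskip
(EXP) The spectral gaps are bounded away from $0$.

(EIIR) All but $\alpha_nn$ vertices have injectivity radius at least $r_n+2$, where $r_n\to\infty$ and $q^{r_n}\alpha_n\to0$.

\begin{theorem}[\cite{ALM}]\label{t:ALM}
Fix $q$ and $\epsilon>0$, and assume \emph{(EXP)} and \emph{(EIIR)}. Let $I_n$ be intervals of length at least $r_n^{-1+\epsilon}$, centred at a fixed point of $(-2\sqrt q,2\sqrt q)$, and let $J_n=\{j:\lambda_j\in I_n\}$. Then, for all observables $a_n$,
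\begin{equation}\label{e:QE}
\frac1{|J_n|}\sum_{j\in J_n}|\la\psi_j,a_n\psi_j\ra|^2\longrightarrow0 .
\end{equation}
\end{theorem}

Other proofs appear in \cite{BLML,A}. To our knowledge the best rate is the bound $\cV_2=O(\beta^{-2}/r_n)$ of Brooks, Le Masson and Lindenstrauss \cite{BLML}. For logarithmic girth it leaves $O(n/\ln n)$ exceptional eigenfunctions, and the admissible windows have length about $1/\ln n$. Alon, Ganguly and Srivastava \cite{AGS} showed that exceptional eigenfunctions do occur, and asked how short the windows may be. For a general Ramanujan graph of fixed degree, Ab\'ert, Glasner and Vir\'ag \cite{AGV} proved (EIIR) with $r_n$ of order $\ln\ln n$, which gives $\cV_2=O(1/\ln\ln n)$. Theorem \ref{t:ALM} has been extended to other graphs of bounded degree \cite{AS,BLS}, and much more is known for random graphs \cite{BHY}.

In this paper we drop both (EIIR) and the assumption that $q$ is fixed. Their role is taken by one number, read off from the spectrum. Put $\sigma_j=0$ if $|\lambda_j|\leq2\sqrt q$, and otherwise define $\sigma_j>0$ by $|\lambda_j|=2\sqrt q\cosh\sigma_j$. Thus $\sigma_1=\frac12\ln q$.

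\begin{definition}
The \emph{tempered range} of $G$ is the number $R=R(G)>0$ such that
\[\frac1n\sum_{j=1}^ne^{R\sigma_j}=2 .\]
\end{definition}

A lower bound on $R$ is a density estimate of Sarnak--Xue type \cite{SX,GK}.

\begin{ex}\label{ex:ram}
A non-bipartite Ramanujan graph has $R=2\log_q(n+1)$, the largest possible value. More generally, suppose $|\lambda_j|\leq2\sqrt q(1+\eta)$ for $j\geq2$. Then $\sigma_j\leq\sqrt{2\eta}$ for $j\geq 2$, and $1/R\leq\max(4\sqrt\eta,\ln q/\ln n)$.
\end{ex}

\begin{ex}\label{ex:girth}
A \emph{closed geodesic} is a closed walk, with a marked starting point, that backtracks nowhere, not even at that point. Let $N_t$ be the number of those of length $t$. Define polynomials $Q_t$ by $Q_t(2\sqrt q\cos\phi)=\cos t\phi$. For even $t$, the Ihara--Bass formula \cite{Bass} gives $N_t=2q^{t/2}\sum_jQ_t(\lambda_j)+(q-1)n$, and we have $e^{t\sigma_j}\leq2Q_t(\lambda_j)+3$. So if $N_t\leq2nq^{t/2}$ for \emph{one} even $t$, then $\frac1n\sum_je^{t\sigma_j}\leq5$, and Jensen's inequality gives $R\geq t/3$. In particular, (EIIR) implies $R(G_n)\geq(r_n-2)/3$ for large $n$.
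\end{ex}

Our main result is the following.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that, for every $q\geq2$, every $(q+1)$-regular graph with $\beta>0$, every eigenbasis and every observable,
\[\cV_2(a)\leq\frac{C}{\beta^2R},\qquad\qquad \cV_6(a)\leq\frac{C\ln^{14}(2+R)}{\beta^7R^3}.\]
\end{theorem}

H\"older's inequality turns the second bound into a statement about windows.

\begin{corollary}\label{c:windows}
Let $(G_n)$ be regular graphs of arbitrary degrees $\geq3$ that satisfy \emph{(EXP)}, with $R_n=R(G_n)\to\infty$. Then \eqref{e:QE} holds for all sets of indices $J_n$ such that
\[\frac{|J_n|}n\cdot\frac{R_n^3}{\ln^{14}R_n}\longrightarrow\infty .\]
\end{corollary}

In Theorem \ref{t:ALM} one has $|J_n|\geq n/r_n$ for large $n$ \cite[Section 5]{ALM}, so that theorem is a special case. For logarithmic girth, the number of eigenfunctions with $|\la\psi_j,a\psi_j\ra|\geq\epsilon$ drops from $O(n/\ln n)$ to $n/(\ln n)^{3-o(1)}$. A window much shorter than $1/R$ could be nearly empty. However, if the spectrum is cut into $R^{3-\epsilon}$ windows, those to which the corollary does not apply hold only $o(n)$ eigenvalues in total.

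Example \ref{ex:ram} gives the next statement, in which nothing is assumed about cycles.

\begin{corollary}\label{c:ram}
Suppose $|\lambda_j|\leq2\sqrt q(1+\eta)$ for $j\geq2$, with $0\leq\eta\leq1/100$. Put $h=\sqrt\eta+\ln q/\ln n$. Then, with an absolute constant $C$,
\[\cV_2(a)\leq Ch,\qquad\cV_6(a)\leq Ch^3\ln^{14}(2+1/h).\]
In particular, all non-bipartite Ramanujan graphs of degree $n^{o(1)}$ are quantum ergodic, with variance $O(\ln q/\ln n)$.
\end{corollary}

The exponent $3$ cannot be improved in any of these statements.

\begin{theorem}\label{t:opt}
For every $q\geq2$ there is $c>0$ with the following property. For each $\eta\in(0,c)$ there are arbitrarily large simple $(q+1)$-regular graphs, with $|\lambda_j|\leq2\sqrt q(1+\eta)$ for $j\geq2$, having an eigenbasis and an observable $a$ such that:
\begin{itemize}
\item[(i)] at least $c\,\eta^{3/2}n$ indices $j$ satisfy $\lambda_j=0$ and $\la\psi_j,a\psi_j\ra=1$;
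\item[(ii)] $R\geq c\,\eta^{-1/2}\ln(1/\eta)$;
\item[(iii)] the window $[-\eta^{3/2},\eta^{3/2}]$ contains at most $c^{-1}\eta^{3/2}n$ eigenvalues.
\end{itemize}
\end{theorem}

By (i) and (ii), these graphs have $\cV_p(a)\geq c'(\ln R/R)^3$ for every $p$. So a logarithmic factor is necessary in the bound on $\cV_6$, and no moment beyond the sixth decays with a better exponent. By (iii), the convergence \eqref{e:QE} can fail on a window whose length, and whose share of the spectrum, are at least $c'(\ln R/R)^3$.

\begin{remark}\label{r:bip}
Theorem \ref{t:main} also holds for bipartite graphs, such as the Ramanujan graphs of \cite{MSS}. The eigenvalue $-(q+1)$ is then omitted from the definition of $\beta$, and $a$ must have zero sum on each side. See \S\ref{s:bip}.
\end{remark}

\begin{remark}
We do not determine the best power of $\ln R$, which lies between $3$ and $14$. We do not know whether the order $1/R$ is optimal for $\cV_2$. The graphs of Theorem \ref{t:opt} contain $4$-cycles and are only shown to be nearly Ramanujan. We claim no optimality within the smaller classes of graphs of large girth or of exactly Ramanujan graphs.
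\end{remark}

Higher moments were first used on manifolds by Zelditch \cite{Zel}, and Chebyshev polynomials serve as propagators in \cite{BL,BLML}. The principle that many cycles force untempered spectrum comes from Kesten's theorem and its extensions \cite{AGV,LP}. Section \ref{s:cycles} proves the quantitative form that we need. The graphs of Theorem \ref{t:opt} are built from the twin vertices of Kahale \cite{Kah}, whose relation to localization is explained in \cite{AGS}. We insert these twins by the barrier method of Batson, Spielman and Srivastava \cite{BSS}.

\section{Theorem \ref{t:main}: outline of the proof}\label{s:outline}

Until Section \ref{s:opt}, the letters $c,C$ denote positive absolute constants. We may assume that $a$ is real. Since $\cV_p\leq1$, we may also assume that $R$ exceeds a large absolute constant and that $\beta\geq R^{-1/2}$. We take $p\in\{2,6\}$ and set
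\[K=\lceil100\beta^{-1}\ln R\rceil,\qquad\text{so that}\qquad e^{-\beta K/4}\leq R^{-25}.\]

\subsection{Upper bound on the moments}
For an integer $T\geq1$ and real $\lambda$, let
\[F_\theta(\lambda)=\frac1T\Big|\sum_{k=0}^{T-1}e^{ik\theta}Q_k(\lambda)\Big|^2 .\]
We claim that $\max_\theta F_\theta(\lambda)\geq T/16$. If $|\lambda|\geq2\sqrt q$, take $\theta=0$ or $\theta=\pi$. If $\lambda=2\sqrt q\cos\phi$, take $\theta=\phi$ and use
\[\sum_{k=0}^{T-1}\cos^2k\phi=\frac{2T+1}4+\frac{\sin(2T-1)\phi}{4\sin\phi}\geq\frac{2T+1}4-\frac{2T-1}8\geq\frac T4 .\]
As a trigonometric polynomial in $\theta$, $F_\theta(\lambda)$ has degree less than $T$. Bernstein's inequality therefore gives $\int_0^{2\pi}F_\theta(\lambda)^pd\theta\geq cT^{p-1}$.

The matrix $F_\theta(A)^{1/2}aF_\theta(A)^{1/2}$ is Hermitian. In the eigenbasis its diagonal entries are $F_\theta(\lambda_j)\la\psi_j,a\psi_j\ra$. By Jensen's inequality,
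\begin{equation}\label{e:moment}
\cV_p(a)\leq CT^{1-p}\int_0^{2\pi}\frac1n\Tr\big(aF_\theta(A)\big)^p\,\frac{d\theta}{2\pi}.
\end{equation}

\subsection{Expansion on the tree}
Let $S_t(x,y)$ be $q^{-t/2}$ times the number of non-backtracking walks of length $t$ from $x$ to $y$. The matrix $S_t$ is a polynomial of degree $t$ in $A$ (see \S\ref{s:pol}), and we expand $F_\theta=\sum_{t\leq2T}c_t(\theta)S_t$ as polynomials. For $\bd=(d_0,\dots,d_{p-1})$ put $|\bd|=\sum_id_i$ and
\[w(\bd)=\int_0^{2\pi}\prod_ic_{d_i}(\theta)\,\frac{d\theta}{2\pi}.\]
This coefficient vanishes unless all $d_i\leq2T$.

Write $G=\Gamma\backslash\X$, where $\X$ is the $(q+1)$-regular tree and $\Gamma=\pi_1(G)$. Let $D$ be a fundamental domain for the vertices, and lift $a$ to $\X$. The integral in \eqref{e:moment} equals
\begin{equation}\label{e:expansion}
\frac1n\sum_{\gamma\in\Gamma}\ \sum_{x_0\in D}\ \sum_{x_1,\dots,x_{p-1}\in\X}w(\bd)\,q^{-|\bd|/2}\prod_{i=0}^{p-1}a(x_i),
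\end{equation}
where $x_p=\gamma x_0$ and $d_i=d(x_i,x_{i+1})$. Let $\cI_p$ be the contribution of $\gamma=1$, and $\cH_p$ that of all other $\gamma$. Finally, set
\[E(T)=\frac1n\sum_{1\leq t\leq T}q^{-t/2}N_t .\]
The following estimates are proved in Sections \ref{s:trace} and \ref{s:cycles}.

\begin{prop}\label{p:I}
We have $|\cI_2|\leq C\beta^{-1}$ and $|\cI_6|\leq C\beta^{-7}T^2$.
\end{prop}

\begin{prop}\label{p:H}
If $24T\leq R$, then $|\cH_p|\leq CK^pT^{p-2}E(2pT)+C$.
\end{prop}

\begin{prop}\label{p:E}
We have $E(R/36)\leq CR^{-1/4}$. Moreover $E(T_*)\leq CT_*^{-2}$ for some integer $T_*$ with $cR(\ln R)^{-\log_26}\leq T_*\leq R/36$.
\end{prop}

\subsection{Conclusion}
For $p=2$ we take $T=\lfloor R/144\rfloor$ and obtain
\[\cV_2(a)\leq\frac CT\big(\beta^{-1}+K^2R^{-1/4}\big)\leq\frac C{\beta^2R}.\]
For $p=6$ we take $T=\lfloor T_*/12\rfloor$ and obtain
\[\cV_6(a)\leq\frac C{T^3}\big(\beta^{-7}+K^6\big)\leq\frac{C(\ln R)^{6+3\log_26}}{\beta^7R^3}.\]
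Since $6+3\log_26<14$, Theorem \ref{t:main} follows. \qed

\section{Elements of non-backtracking calculus}

\subsection{The polynomials $S_t$}\label{s:pol}
Define $U_t$ by $U_t(2\sqrt q\cos\phi)=\sin((t+1)\phi)/\sin\phi$, with $U_t=0$ for $t<0$. The recursion for non-backtracking walks gives the classical identity $S_t=U_t-q^{-1}U_{t-2}$. Hence
\begin{equation}\label{e:St}
|S_t(\lambda_j)|\leq\tfrac32(t+1)e^{t\sigma_j}.
\end{equation}
Let $\Sigma_T=\sum_{t=0}^TS_t$, a matrix with nonnegative entries. By \eqref{e:St} and the definition of $R$,
\begin{equation}\label{e:crude}
\frac1n\Tr\Sigma_T^{\,k}\leq CT^{2k}\qquad\text{if }1\leq k\leq12\text{ and }kT\leq R .
\end{equation}

The integration over $\theta$ imposes, in effect, one linear condition on $\bd$.

\begin{lemma}\label{l:w}
We have $|w(\bd)|\leq C\omega(\bd)$, where
\[\omega(\bd)=\frac1T+\sum_{\varepsilon\in\{\pm1\}^p}2^{-|\varepsilon\cdot\bd|/4}.\]
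\end{lemma}

\begin{proof}
For $m\geq1$ we have $2Q_m=U_m-U_{m-2}=S_m-(q-1)\sum_{1\leq i\leq m/2}q^{-i}S_{m-2i}$. So the coefficient of $S_t$ in $Q_m$ has modulus at most $2^{-|m-t|/2}$. Since
\[F_\theta=\frac1{2T}\sum_{0\leq k,l<T}e^{i(k-l)\theta}\big(Q_{|k-l|}+Q_{k+l}\big),\]
the Fourier coefficients of $c_t$ satisfy
\[|\hat c_t(k)|\leq u(k-t)+u(k+t)+\frac2T\mathbf 1_{|k|<T},\qquad u(k)=2^{-|k|/2}.\]
Now $w(\bd)$ is the value at $0$ of the convolution of the $\hat c_{d_i}$. All three functions on the right have bounded $\ell^1$ norm. A convolution that involves the third is therefore at most $C/T$. The others equal $u^{*p}(\varepsilon\cdot\bd)\leq C2^{-|\varepsilon\cdot\bd|/4}$.
\end{proof}

\subsection{Expansion and mixing}
A directed edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e$. Let $Mf(e)$ be the average of $f$ over the $q$ edges $e'\neq\bar e$ with $o(e')=t(e)$. The norms $\|\cdot\|_2$ of functions on edges or vertices refer to the uniform probability measure. The next lemma uses the decomposition of \cite[Section 7]{ALM}. We include the proof to check uniformity in $q$.

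\begin{lemma}\label{l:mix}
If $f$ has mean zero, then $\|M^kf\|_2\leq Ce^{-\beta k/4}\|f\|_2$.
\end{lemma}

\begin{proof}
The spaces spanned by $\psi_j\circ o$ and $\psi_j\circ t$ are mutually orthogonal and invariant under $M$. For $j=1$ we get the constants. On the orthogonal complement of all these spaces, $Mf(e)=-f(\bar e)/q$.

For $j\geq2$, the eigenvalues of $M$ on the $j$-th space are the roots $\mu_1,\mu_2$ of $q\mu^2-\lambda_j\mu+1$, with $|\mu_2|\leq q^{-1/2}\leq|\mu_1|\leq1$. If they are real, then $(q+1)|\mu_1|\leq q|\mu_1|+1/|\mu_1|=|\lambda_j|$. Otherwise $|\mu_1|=q^{-1/2}$. In both cases $|\mu_1|\leq\varrho:=1-\beta/4$, and $\varrho\geq3/4>2^{-1/2}$. In a suitable orthonormal basis the block is triangular, with off-diagonal entry of modulus at most $\|M\|=1$. Its $k$-th power has norm at most $\varrho^k+\sum_{i<k}\varrho^{k-1-i}2^{-i/2}\leq C\varrho^k$.
\end{proof}

\section{The two contributions to the trace}\label{s:trace}

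\subsection{Proof of Proposition \ref{p:I}}\label{s:I}
We group the tuples $(x_0,\dots,x_{p-1})$ according to their \emph{shape}, by which we mean the subtree that they span, with its $p$ marked points, up to isomorphism. The tuples of a given shape with $x_0\in D$ correspond bijectively to the locally injective maps from that finite tree to $G$. If the tree has $\ell$ edges, there are at most $\frac32nq^\ell$ such maps. Let $\IE$ denote the average over them. Each $x_i$ is uniformly distributed in $G$, so $\IE\,a(x_i)=0$.

Suppose the tree contains a path of length $\ell\geq1$ whose interior vertices are unmarked and of degree two. Its image is a uniform non-backtracking walk. Given this walk, the two sides of the tree are independent, and their laws depend only on its first and last edge respectively. Let $\Pi$ and $\Pi'$ be products of factors $a(x_i)$ taken from opposite sides. Lemma \ref{l:mix} gives
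\begin{equation}\label{e:cov}
|\IE\,\Pi\Pi'-\IE\,\Pi\ \IE\,\Pi'|\leq Ce^{-\beta\ell/4}.
\end{equation}
For $\ell=0$ this bound is trivial. It follows at once that $|\cI_2|\leq C\sum_\ell e^{-\beta\ell/4}\leq C/\beta$.

Now let $p=6$. Every shape is obtained from a trivalent tree with six labelled leaves by giving each edge $e$ an integer length $\ell_e\geq0$. We fix one such representation for each shape. Only lengths $\ell_e\leq2T$ contribute. Let $n_e\in\{2,4,6\}$ be the number of segments $[x_i,x_{i+1}]$ that cross $e$, so that $|\bd|=\sum_en_e\ell_e$. There are finitely many labelled trivalent trees, and each contributes to $|\cI_6|$ at most
\begin{equation}\label{e:type}
C\sum_{(\ell_e)}2^{-\sum_e(n_e-2)\ell_e/2}\ \omega(\bd)\ \Big|\IE\prod_ia(x_i)\Big| .
\end{equation}
Call $j_0,\dots,j_5$ the lengths of the pendant edges and $\ell_1,\ell_2,\ell_3$ those of the three inner edges. By \eqref{e:cov}, the expectation is $O(e^{-\beta j_i/4})$ for each $i$. There are two cases.

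\emph{The inner edges form a path.} Some leaf $x_i$ is attached at the common vertex of two inner edges, say those of lengths $\ell_1$ and $\ell_2$. Apply \eqref{e:cov} to these two edges in turn. Since $\IE\,a(x_i)=0$, the expectation is $O(e^{-\beta\min(\ell_1,\ell_2)/4})$. Taking the geometric mean of our seven bounds, it is at most
\[C\exp\Big(-\frac\beta{28}\big(j_0+\dots+j_5+\min(\ell_1,\ell_2)\big)\Big).\]
Hence \eqref{e:type} is at most $C\beta^{-7}T^2$.

\emph{The inner edges form a star.} Each of them carries a pair of leaves. The expectation is at most $Ce^{-\beta(j_0+\dots+j_5)/24}$, whose sum over the $j_i$ is $O(\beta^{-6})$. It remains to show that, for fixed $j_i$, the other factors sum to $O(T^2)$ over $\ell_1,\ell_2,\ell_3$. This is clear if an inner edge has $n_e\geq4$, and it is clear for the term $1/T$ of $\omega$.

Suppose then that all inner edges have $n_e=2$, and fix $\varepsilon$. Each pair consists of cyclically consecutive points. Three segments join different pairs, and each inner edge is crossed by exactly two of them. Two of these three segments have the same sign $\varepsilon_i$. The length of the inner edge that they share has coefficient $\pm2$ in $\varepsilon\cdot\bd$. So the sum of $2^{-|\varepsilon\cdot\bd|/4}$ over that length is bounded, and the other two lengths give $O(T^2)$. \qed

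\subsection{Proof of Proposition \ref{p:H}}
An element $\gamma\neq1$ translates an axis in $\X$ by some length $m\geq1$. The sum \eqref{e:expansion} runs over the $\Gamma$-orbits of tuples $(\gamma,x_0,\dots,x_{p-1})$. Instead of asking that $x_0\in D$, we may therefore ask that the projection $y_0$ of $x_0$ on the axis lie in $D$. There are $N_m$ pairs $(\gamma,y_0)$ with translation length $m$. Only $m\leq2pT$ contributes.

Fix such a pair, and extend the sequence by $x_{i+p}=\gamma x_i$. The \emph{height} of a vertex is its distance to the axis. We attach to the sequence the following $p$-periodic data:
\begin{itemize}
\item $h_i$ is the height of $x_i$;
\item $k_i$ is the smallest height on the segment $[x_i,x_{i+1}]$;
\item $\ell_i\in\mathbb Z$ is the signed displacement from the projection of $x_i$ on the axis to that of $x_{i+1}$;
\item $j_i=h_i-\max(k_{i-1},k_i)\geq0$.
\end{itemize}
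They satisfy
\begin{equation}\label{e:data}
\sum_{i=0}^{p-1}\ell_i=m,\qquad k_i\ell_i=0,\qquad d_i=|\ell_i|+h_i+h_{i+1}-2k_i .
\end{equation}
In the terms that contribute, all of them are at most $|\bd|\leq2pT$ in modulus. The triple $(\ell,k,j)$ determines $h$ and $\bd$.

We count the sequences with given data by choosing the points in order, starting just after an index with $\ell_i\neq0$. Each $x_{i+1}$ lies above an already known vertex of height $k_i$, which leaves at most $q^{h_{i+1}-k_i}$ choices. By \eqref{e:data}, the number of sequences, multiplied by $q^{-|\bd|/2}$, is at most
\begin{equation}\label{e:count}
q^{-\sum_i|\ell_i|/2}\leq q^{-m/2}\,2^{-\sum_i\ell_i^-},\qquad\ell_i^-=\max(0,-\ell_i).
\end{equation}

\medskip
\emph{Terms in which all $j_i\leq K$.} These contribute at most $CK^pT^{p-2}E(2pT)$, by \eqref{e:count}, once we show that for fixed $m$ and $j$
\begin{equation}\label{e:save}
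\sum_{\ell,k}2^{-\sum_i\ell_i^-}\,\omega(\bd)\leq CT^{p-2}.
\end{equation}
Fix the disjoint sets $P=\{i:\ell_i>0\}$ and $Z=\{i:k_i>0\}$ of indices modulo $p$. The set $P$ is not empty. There is one parameter per index, namely $k_i$ if $i\in Z$ and $\ell_i$ otherwise. One of the $\ell_i$ with $i\in P$ is determined by the others. This leaves $p-1$ parameters of size $O(T)$, and we must save one factor $T$.

The term $1/T$ of $\omega$ provides this factor. If some index lies outside $P\cup Z$, its parameter is summed against $2^{-|\ell_i|}$, which also provides it. So assume that every index is in $P\cup Z$, and fix $\varepsilon$. We bound the sum of $2^{-|\varepsilon\cdot\bd|/4}$ in three cases.
\begin{itemize}
\item Suppose $\varepsilon_i\neq\varepsilon_{i'}$ for some $i,i'\in P$. Increasing $\ell_i$ by one and decreasing $\ell_{i'}$ by one changes $\varepsilon\cdot\bd$ by $2\varepsilon_i$. The sum along each line in this direction is bounded, and there are $O(T^{p-2})$ lines.
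\item Suppose $\varepsilon$ is constant on $P$ and $Z\neq\emptyset$. Increase all the $k_i$, $i\in Z$, by one. Then $d_i$ does not change for $i\in Z$. For $i\in P$ it increases by $\mathbf 1_{i-1\in Z}+\mathbf 1_{i+1\in Z}$. So $\varepsilon\cdot\bd$ changes by a fixed nonzero integer, and we conclude in the same way.
\item Suppose $\varepsilon$ is constant and $Z=\emptyset$. Then $|\varepsilon\cdot\bd|\geq\sum_i\ell_i$, and the whole sum is bounded.
\end{itemize}
This proves \eqref{e:save}.

\medskip
\emph{Terms in which some $j_i>K$.} Fix the data, and let $i$ be the first such index. Let $y$ be the vertex reached from $x_i$ by $K$ steps towards the axis. Its height exceeds $k_{i-1}$ and $k_i$. So, when $y$ and the other points are given, $x_i$ ranges over all $q^K$ vertices at distance $K$ above $y$. The average of $a$ over these vertices has modulus at most
\[b(y)=\frac1q\sum_{o(e)=y}\big|M^{K-1}(a\circ t)(e)\big|,\]
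and $\|b\|_2\leq CR^{-25}$ by Lemma \ref{l:mix}.

Replacing $x_i$ by $y$ lowers $|\bd|$ by $2K$, which absorbs the factor $q^K$. For given $i$, the shortened sequence determines the original data. We now use $|w|\leq C$, and bound the sum over shortened sequences by the sum over all sequences with steps at most $2T$. By the Cauchy--Schwarz inequality and \eqref{e:crude}, the total is at most
\[\frac Cn\Tr\big(b\,\Sigma_{2T}^{\,p}\big)\leq C\|b\|_2\Big(\frac1n\Tr\Sigma_{2T}^{\,2p}\Big)^{1/2}\leq CR^{-25}T^{12}\leq C .\]
This completes the proof. \qed

\section{Counting closed geodesics}\label{s:cycles}

The estimate \eqref{e:crude} only gives $E(T)\leq CT^2$, and we need $E(T)\leq CT^{-2}$. The gain comes from joining two closed geodesics by a long path, which produces a new closed geodesic.

\subsection{A quadratic inequality}

\begin{lemma}\label{l:square}
Let $T$ be an integer with $2K\leq T\leq R/2$ and $E(T)\geq T^{-2}$. Then
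\[T\,E(T)^2\leq C\,E(6T).\]
If moreover $E(6T)\leq1/8$, then
\[T^2E(T)^2\leq C\,E(6T).\]
\end{lemma}

\begin{proof}
Give a walk of length $t$ the weight $q^{-t/2}$. A non-backtracking walk of positive length from $x$ to $x$ has two \emph{ends}: its first edge and the reverse of its last edge. If they differ, the walk is a closed geodesic at $x$. If both equal $e$, we call it a \emph{lasso along $e$}.

Let $\nu(e)$ be the total weight of the closed geodesics at $t(e)$ that have length at most $T$ and neither end equal to $\bar e$. The mean of $\nu$ is $\frac{q-1}{q+1}E(T)\geq E(T)/3$. Since $\nu(e)\leq\Sigma_T(t(e),t(e))$, we have $\|\nu\|_2\leq CT^2$ by \eqref{e:crude}.

A lasso decomposes uniquely into a stem, a closed geodesic and the reversed stem. Keeping only the stems of length between $K+1$ and $T$, we see that the lassos along $e$ of length at most $3T$ have total weight at least $f(e)/q$, where
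\[f=\sum_{K\leq i<T}M^i\nu .\]
The mean $\bar f$ of $f$ is at least $TE(T)/6\geq1/(6T)$. By Lemma \ref{l:mix}, $\|f-\bar f\|_2\leq CT^3R^{-25}$. So $f\geq\bar f/2$ on all but a proportion $1/40$ of the directed edges. Consequently, at nine tenths of the vertices at least, $f\geq\bar f/2$ on three quarters or more of the outgoing edges.

Let $g(x)$ be the total weight of the closed geodesics at $x$ of length at most $6T$. Its mean is $E(6T)$. By Markov's inequality we can fix a vertex $x$ of the kind just described with
\[g:=g(x)\leq2E(6T).\]
Divide its outgoing edges with $f\geq\bar f/2$ into two classes, each with at least $(q+1)/4$ elements. Let $\cL_1$ and $\cL_2$ be the sets of all lassos of length at most $3T$ along an edge of the first and second class. Their weights satisfy
\[W_1,W_2\geq u:=TE(T)/48 .\]
For $\alpha_1\in\cL_1$ and $\alpha_2\in\cL_2$, the concatenation $\alpha_1\alpha_2$ is a closed geodesic at $x$ of length at most $6T$. Each closed geodesic arises from at most $3T$ pairs. Thus $u^2\leq3Tg$, which is the first assertion.

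Now suppose $E(6T)\leq1/8$, so that $g\leq1/4$. Let $W_1'$ be the weight of the lassos in $\cL_1$ that visit $x$ only at their two extremities. When $\alpha_1$ is restricted to these, concatenation is injective. Hence $W_1'W_2\leq g$.

Cut any other lasso in $\cL_1$ at its first return to $x$. The two pieces have ends $(e,e')$ and $(e'',e)$, with $e'\neq e''$. So either both pieces are closed geodesics, or one is a closed geodesic and the other is in $\cL_1$. Therefore
\[W_1\leq W_1'+g^2+2gW_1,\qquad\text{whence}\qquad W_1'\geq u/2-g^2 .\]
If $g^2\leq u/4$, we obtain $u^2\leq4g$. If not, then $u^2\leq16g^4\leq g$. This proves the second assertion.
\end{proof}

\subsection{Proof of Proposition \ref{p:E}}
Let $k_*=\lceil\log_2\ln R\rceil$, and put $T_k=\lfloor R/6^k\rfloor$ for $0\leq k\leq k_*$. Then $6T_{k+1}\leq T_k$. Also $T_k\geq2K$, because $\beta\geq R^{-1/2}$ and $R$ is large.

We start from $E(T_0)\leq CR^2$. The first part of Lemma \ref{l:square} gives $E(T_1)\leq CR^{1/2}$, and then $E(T_2)\leq CR^{-1/4}$. This is the first claim. It also shows that $E(T_k)\leq1/8$ for $k\geq2$.

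Let $C_1\geq1$ be the constant in the second part of the lemma, and set
\[\xi_k=\max\big(1,T_k^2E(T_k)/C_1\big).\]
That part gives $\xi_{k+1}\leq\sqrt{\xi_k}$ for $2\leq k<k_*$. Since $\xi_2\leq R^2$, we obtain $\xi_{k_*}\leq R^{2^{3-k_*}}\leq e^8$. We take $T_*=T_{k_*}$. \qed

\subsection{Bipartite graphs}\label{s:bip}
We justify Remark \ref{r:bip}. The directed edges now fall into two classes, and Lemma \ref{l:mix} holds for functions with mean zero on each class. This applies to $a\circ t$. It also applies to $\nu$ minus its mean: shifting the starting point by one step shows that equally many closed geodesics of each length start on the two sides. In \S\ref{s:I}, we condition $\IE$ on the side that contains $x_0$. Both \eqref{e:cov} and the identity $\IE\,a(x_i)=0$ hold for each conditional average. Nothing else changes.

\section{Proof of Theorem \ref{t:opt}}\label{s:opt}

In this section constants may depend on $q$. Define $\kappa>0$ by $\cosh2\kappa=1+\eta$, so that $\kappa$ is small and of order $\sqrt\eta$. Put $L=\lceil20\kappa^{-1}\ln(1/\kappa)\rceil$.

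Let $H$ be a $(q+1)$-regular graph on $N$ vertices with girth greater than $4L$, and with all eigenvalues but the first bounded in modulus by $2\sqrt q\cosh(\kappa^2)$. Such graphs exist with arbitrarily large girth. Indeed, a random regular graph satisfies the eigenvalue bound with probability tending to one \cite{Fri}, and its girth exceeds any fixed number with probability bounded below \cite[Section 2.4]{Bol}. Note that $N\geq q^{2L}$.

\subsection{Inserting twin vertices}
Number the neighbours of each vertex $x$ as $y_0(x),\dots,y_q(x)$. Let $\bx=(x_1,\dots,x_{q-1})$ be a tuple of vertices at mutual distances greater than $L+2$. The \emph{surgery at $\bx$} deletes these vertices and adds new vertices $u_0,\dots,u_q,\tau,\tau'$. It joins $u_i$ to $\tau$, to $\tau'$ and to $y_i(x_1),\dots,y_i(x_{q-1})$. The new graph is simple and $(q+1)$-regular, and $\delta_\tau-\delta_{\tau'}$ is an eigenfunction with eigenvalue $0$.

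For any tuple $\bx$, set
\[v_i=\sum_{k=1}^{q-1}\delta_{y_i(x_k)},\qquad W_\bx=\frac1{2\sqrt q}\sum_{i=0}^qv_iv_i^* .\]
Let $A'$ be equal to $A_H$ on functions of mean zero, and to $0$ on the constants.

\begin{lemma}\label{l:schur}
Let $G$ be obtained from $H$ by several surgeries, the deleted vertices being distinct and pairwise non-adjacent. Let $W$ be the sum of the corresponding $W_\bx$. Suppose that $z\geq2\sqrt q$ and that $z\mp A'-W>0$ for both signs. Then all eigenvalues of $G$ but the first lie in $(-z,z)$.
\end{lemma}

\begin{proof}
Let $A_0$ be the adjacency matrix of the subgraph of $H$ induced on the remaining vertices, and let $n_x=A_H\delta_x$. Eliminating the deleted vertices from $z\mp A_H-W$ gives the Schur complement
\[z\mp A_0-\sum_\bx\Big(W_\bx+\frac1z\sum_kn_{x_k}n_{x_k}^*\Big).\]
Since $z^2>2(q+1)$, the block of $z\mp A_G$ on the new vertices is positive definite. Eliminating it gives
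\[z\mp A_0-\sum_\bx\Big(\frac1z\sum_iv_iv_i^*+\frac{2\,vv^*}{z(z^2-2q-2)}\Big),\qquad v=\sum_iv_i=\sum_kn_{x_k}.\]
The second matrix dominates the first, because $z^2-2q-2\geq2(q-1)$ and $vv^*\leq(q-1)\sum_kn_{x_k}n_{x_k}^*$.

The matrix $A_H-A'$ is positive semidefinite of rank one. So $z+A_H-W$ is positive definite, and $z-A_H-W$ has at most one nonpositive eigenvalue. The same is then true of $z+A_G$ and $z-A_G$ respectively.
\end{proof}

\subsection{The effect of one surgery}
We handle both signs at once by setting $B=A'\oplus(-A')$. Let $Y_\bx$ be the matrix with the $2(q+1)$ columns $(2\sqrt q)^{-1/2}(v_i,0)$ and $(2\sqrt q)^{-1/2}(0,v_i)$. Then $Y_\bx Y_\bx^*=W_\bx\oplus W_\bx$. Put $z_0=2\sqrt q\cosh\kappa$ and $\cG_0=(z_0-B)^{-1}$.

\begin{lemma}\label{l:one}
We have $\Tr\cG_0^2\leq CN/\kappa$. If the vertices of $\bx$ are at mutual distances greater than $L+2$, then $\|Y_\bx^*\cG_0Y_\bx\|\leq1-\kappa/2$.
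\end{lemma}

\begin{proof}
Let $\zeta=e^{-\kappa}/\sqrt q$ and $g_0=\zeta/(1-\zeta^2)$. Note that $g_0\leq e^{-\kappa}\sqrt q/(q-1)$. On functions of mean zero, the generating series of the $S_t$ gives
\[(z_0\mp A')^{-1}=g_0\sum_{t\geq0}(\pm e^{-\kappa})^tS_t .\]
Let $\cG_\pm$ be the partial sum over $t\leq L$, acting on all functions. By \eqref{e:St} and the choice of $L$, the difference $(z_0\mp A')^{-1}-\cG_\pm$ is the sum of a matrix of norm $O(\kappa^3)$ and of $O(q^{L/2})$ times the projection on the constants.

By the girth assumption, $\Tr\cG_\pm^2\leq CN\sum_te^{-2\kappa t}$. This gives the first claim. For the same reason, $\la v_i,\cG_\pm v_{i'}\ra$ equals $(q-1)g_0$ if $i=i'$ and $(q-1)g_0\zeta^2$ otherwise. This matrix has norm $(q-1)g_0(1+q\zeta^2)\leq2\sqrt q\,e^{-\kappa}$. Hence
\[\|Y_\bx^*\cG_0Y_\bx\|\leq e^{-\kappa}+O(\kappa^3)+O(q^{L/2}/N)\leq1-\kappa/2.\qedhere\]
\end{proof}

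\subsection{Many surgeries}
Suppose the entries of $\bx$ are independent uniform vertices. The Cauchy--Schwarz inequality gives $\IE\,Y_\bx Y_\bx^*\leq(C_0/N)I$, with $C_0$ depending only on $q$. Set
\[\delta=\frac{40C_0}{\kappa N},\qquad m=\lfloor c_0\kappa^3N\rfloor,\]
where $c_0>0$ is small in terms of $q$. We choose $m$ tuples one after the other. After $k$ steps, let $z=z_0+k\delta$, and let $\widetilde W$ be the sum of the $Y_\bx Y_\bx^*$ chosen so far. We maintain the two conditions
\begin{equation}\label{e:barrier}
z-B-\widetilde W>0,\qquad\Tr(z-B-\widetilde W)^{-1}\leq\Tr\cG_0 .
\end{equation}

They hold for $k=0$. Assume that they hold for some $k<m$, and put
\[z'=z+\delta,\qquad\cG=(z'-B-\widetilde W)^{-1},\qquad\Delta=\cG-(z'-B)^{-1}.\]
Then $\Delta\geq0$ and $\cG\leq\cG_0+\Delta$. The resolvent identity, \eqref{e:barrier} and Lemma \ref{l:one} give
\[\Tr\cG+\delta\Tr\cG^2\leq\Tr\cG_0,\qquad\Tr\Delta\leq(z'-z_0)\Tr\cG_0^2\leq Cc_0\kappa N .\]
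For a random tuple $\bx$, write $Y=Y_\bx$. If $c_0$ and $\kappa$ are small, each of the following events has probability at least $9/10$, the last two by Markov's inequality:
\begin{itemize}
\item the vertices of $\bx$ are at mutual distances greater than $L+2$, and none is equal or adjacent to a vertex chosen earlier;
\item $\Tr Y^*\Delta Y\leq\kappa/4$;
\item $\Tr Y^*\cG^2Y\leq(10C_0/N)\Tr\cG^2$.
\end{itemize}
Choose $\bx$ so that all three occur. Then $\|Y^*\cG Y\|\leq1-\kappa/4$, so $z'-B-\widetilde W-YY^*$ is positive definite. By the Woodbury formula, the trace of its inverse is
\[\Tr\cG+\Tr\big((I-Y^*\cG Y)^{-1}Y^*\cG^2Y\big)\leq\Tr\cG+\delta\Tr\cG^2\leq\Tr\cG_0 .\]
Thus \eqref{e:barrier} holds after $k+1$ steps.

\subsection{Conclusion}
Let $G$ be the graph obtained by the $m$ surgeries. It has $n=N+4m$ vertices. For small $c_0$ we have $z_0+m\delta\leq2\sqrt q\cosh2\kappa$. Lemma \ref{l:schur} then gives $|\lambda_j|\leq2\sqrt q(1+\eta)$ for $j\geq2$.

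Complete the $m$ functions $(\delta_\tau-\delta_{\tau'})/\sqrt2$ to an orthonormal eigenbasis. Let $a$ be $1$ on the $2m$ twin vertices, $-1$ on $2m$ other vertices, and $0$ elsewhere. This proves (i).

The matrices $A_G$ and $A_H$ share a principal submatrix of codimension $O(m)$. By interlacing, their numbers of eigenvalues in any interval differ by $O(m)$. In particular, only $O(\kappa^3n)$ eigenvalues of $G$ have $\sigma_j>\kappa^2$. We also know that $\sigma_j\leq2\kappa$ for $j\geq2$. With $R_1=\kappa^{-1}\ln(1/\kappa)$, it follows that
\[\frac1n\sum_je^{R_1\sigma_j}\leq e^{R_1\kappa^2}+C\kappa^3e^{2\kappa R_1}+\frac{q^{R_1/2}}n\leq2\]
for small $\kappa$. So $R(G)\geq R_1$, which is (ii).

Finally, suppose the girth of $H$ is large enough in terms of $\eta$. The Kesten--McKay law \cite{McK} then shows that $H$ has $O(\eta^{3/2}N)$ eigenvalues in $[-\eta^{3/2},\eta^{3/2}]$. Interlacing gives (iii). \qed

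\begin{remark}
For $q$ prime and congruent to $1$ modulo $4$, one may take for $H$ a non-bipartite graph of \cite{LPS}, with $\kappa=C\ln\ln N/\ln N$. Statements (i) and (ii) then give graphs for which $R$ is of order $\ln n$ and $\cV_6(a)\geq c(\ln\ln n/\ln n)^3$.
\end{remark}

\end{document}
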